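\documentclass[english,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Sensitivity to the $Z'$ Models in the Pair Production of Fourth Family Fermions at Linear Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest $\chi^{2}$ with which $e^{+}e^{-}\to F\bar F$ can reveal a heavy $Z'$ boson, for arbitrary real couplings and any mass of the fermion $F$. For a fully polarized electron beam we integrate the optimal observable over all four decay angles in closed form. With unit spin analyzing power the result obeys $\frac74N'\le\chi^{2}\le4N'$, where $N'$ is the number of events that $Z'$ exchange alone would give. The lower bound rises to $2N'$ for $t'$, $l'$ and Dirac $\nu'$, and to $3N'$ for vector-like fermions, so no $Z'$ can hide through a cancellation. The calculation also gives a sharp general law: such decays of any pure two-fermion spin state retain between one third and two thirds of its quantum Fisher information. For a 600 GeV $t'$ at $\sqrt s=3$ TeV and 600 fb$^{-1}$, the reach for the sequential $Z'$ grows from 6.4 TeV with the total rate to at least 8.8 TeV, and no analysis of the same events can go beyond about 9.0 TeV. The results hold at tree level, for statistical errors, and to leading order in the $Z'$ amplitude.
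\end{abstract}

\maketitle

\section{Introduction}

Heavy fermions beyond the three families of the Standard Model (SM) would be produced in pairs at a linear collider of sufficient energy. The Higgs data exclude a chiral fourth family $(t',b',l',\nu')$ with a single Higgs doublet \cite{Eberhardt}, but a vector-like family remains possible. We therefore leave the electroweak couplings of the heavy fermion $F$ arbitrary, which also covers the top quark.

An extra neutral boson $Z'$ would take part in this production. The usual benchmarks are the sequential $Z'_S$, the $E_6$ bosons $Z'_\psi$, $Z'_\chi$ and $Z'_\eta$, and $Z'_{B-L}$ \cite{Langacker}. Dilepton searches exclude $Z'_S$, $Z'_\chi$ and $Z'_\psi$ below 5.1, 4.8 and 4.5 TeV, assuming decays to SM fermions \cite{ATLAS}. At the ILC or CLIC such a boson would be seen through its interference with the photon and the $Z$.

Ar{\i}, \c{C}ak{\i}r and \c{C}etinkaya \cite{ACC} calculated the cross sections and forward-backward asymmetries of fourth family fermions in these five models. From a $\chi^2$ of the total rate they quoted sensitivity to masses of 3.7--5 TeV at $\sqrt s=3$ TeV, and they suggested combining observables to separate the models.

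Stronger methods are available. Polarized beams separate the helicity cross sections \cite{Babich}. Optimal observables \cite{Optimal} have been applied to the scattering angle in $Z'$ searches \cite{Gulov} and in heavy lepton production \cite{BJW}, and numerically to top pairs with their decays \cite{Durieux}. The spin state of the pair has been studied for polarized beams \cite{Altakach} and in $Z'$ models \cite{SDM}.

The sensitivity of every measurement is limited by the quantum Fisher information \cite{BC}, which has lately been evaluated for collider processes \cite{Ai,Altomonte}. Ai et al.\ \cite{Ai} showed that decays can approach this limit in small regions of phase space. They noted that the full event sample falls short of it, and left reduced analyzing power for later work. For pure states, a covariant measurement on the whole Hilbert space retains one half of the limit \cite{Hayashi}, and measurements based on 3-designs retain at least a quarter \cite{Zhou}. Both require joint measurements on the two spins, which independent decays cannot perform.

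In this work we calculate exactly how much the two decays retain. From this we obtain the optimal $\chi^2$, lower and upper bounds valid for every $Z'$, and a guaranteed separation between models. To our knowledge the closed form and the bounds that follow from it are new. The amplitudes, the optimal observable method and the quantum limit are known.

\section{Interactions of the Heavy Fermions}

We write the neutral currents as
\begin{equation}
L=-e\sum_{f}\sum_{h=L,R}\bar f_h\gamma^\mu f_h\left(Q_fA_\mu+g_h^fZ_\mu+z_h^fZ'_\mu\right),
\qquad g_h^f=\frac{T_{3h}^f-Q_fs_W^2}{s_Wc_W}.
\end{equation}
We work at tree level with massless electrons and no $Z$--$Z'$ mixing. The fermion $F$ is a narrow Dirac particle whose decays do not involve the $Z'$. Away from the poles the boson widths can be dropped. The amplitudes for electron chirality $h$ and $F$ chirality $j$ are then governed by the real numbers $G_{hj}+G'_{hj}$, where
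\begin{equation}
G_{hj}=-Q_F+\frac{s\,g_h^eg_j^F}{s-M_Z^2},\qquad G'_{hj}=-y\,z_h^ez_j^F,\qquad y=\frac{s}{M_{Z'}^2-s}.
\label{G}
\end{equation}
With $\bar h$ the chirality opposite to $h$, we define
\begin{equation}
V_h=\tfrac12(G_{hh}+G_{h\bar h}),\qquad A_h=\tfrac12(G_{hh}-G_{h\bar h}),
\end{equation}
and likewise $V'_h$ and $A'_h$ from $G'$. A vector-like fermion has $A_h=0$. For $s\gg M_Z^2$, the inequality $|V_h|\ge|A_h|$ holds for both chiralities when $F=t',l',\nu'$. It fails for $b'$ with $h=R$.

Our numerical example is that of Ref.~\cite{ACC}, with $m_{t'}=600$ GeV and $\sqrt s=3$ TeV. Taking $s_W^2=0.231$ and $\alpha=1/128$, and neglecting $M_Z^2/s$, we have
\begin{equation}
(V_L,A_L,V_R,A_R)=-(0.8120,\ 0.3786,\ 0.5418,\ 0.3251).
\end{equation}
The $Z'$ terms are listed in Table~\ref{t1}. We use the standard $E_6$ charges \cite{Langacker}, which for $Z'_\eta$ differ from those tabulated in Ref.~\cite{ACC}.

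\begin{table}
\caption{Couplings of the $Z'$ models and their contributions to $t'$ production. Here $z_0=\sqrt{5/3}/c_W$, and the $B-L$ gauge coupling is 0.1.\label{t1}}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $(z_L^e,z_R^e,z_L^{t'},z_R^{t'})$ & $V'_L/y$ & $A'_L/y$ & $V'_R/y$ & $A'_R/y$\\
\hline
$Z'_S$ & $(g_L^e,g_R^e,g_L^{t'},g_R^{t'})$ & $0.1454$ & $0.3786$ & $-0.1248$ & $0.3251$\\
$Z'_\psi$ & $z_0(1,-1,1,-1)/\sqrt{24}$ & 0 & $-0.0903$ & 0 & $-0.0903$\\
$Z'_\chi$ & $z_0(3,1,-1,1)/\sqrt{40}$ & 0 & $0.1625$ & 0 & $-0.0542$\\
$Z'_\eta$ & $z_0(1,2,-2,2)/\sqrt{60}$ & 0 & $0.0722$ & 0 & $-0.1445$\\
$Z'_{B-L}$ & $(0.1/e)(-1,-1,\frac13,\frac13)$ & $0.0340$ & 0 & $0.0340$ & 0\\
\hline
\end{tabular}
\end{table}

\section{Cross Sections}

Let $\beta$ and $\gamma$ be the velocity and Lorentz factor of $F$, and let $c=\cos\theta$, with $\theta$ the angle between $F$ and the electron. For fixed $h$ the pair is produced in a pure spin state (see the Appendix and Refs.~\cite{Parke,Altakach,SDM}). As a matrix in the two spin indices, with $h$ suppressed, it is
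\begin{equation}
\Psi=\frac1{\sqrt2}\begin{pmatrix}(V+\beta A)(1+c)&V\sin\theta/\gamma\\ V\sin\theta/\gamma&(V-\beta A)(1-c)\end{pmatrix}.
\label{Psi}
\end{equation}
The $Z'$ adds the same matrix built from $V'$ and $A'$, which we call $\Psi'$. The squared norm and the signed concurrence of $\Psi$ are
\begin{align}
D&=V^2[2-\beta^2(1-c^2)]+\beta^2A^2(1+c^2)+4\beta VAc,\label{D}\\
C&=\frac{2\det\Psi}{D}=\frac{\beta^2(1-c^2)(V^2-A^2)}{D}.\label{C}
\end{align}
The unpolarized distribution is $d\sigma/dc=\frac38\sigma_0(D_L+D_R)$, with $\sigma_0=2\pi\alpha^2N_c\beta/3s$ and $N_c$ the number of colors. Its integral is
\begin{equation}
\sigma=\sigma_0(n_L+n_R),\qquad n_h=kV_h^2+\beta^2A_h^2,\qquad k=\tfrac12(3-\beta^2).
\end{equation}

In the example $\sigma=18.83$ fb, to be compared with 18.80 fb in Ref.~\cite{ACC}. At $M_{Z'}=2.5$ TeV we find 85.6, 15.7, 26.5 and 24.2 fb for $Z'_S$, $Z'_\psi$, $Z'_\chi$ and $Z'_{B-L}$. These agree with that paper to about 1\%.

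Put $N_0=\sigma_0\,BR\,\epsilon\,L_{int}$, where $BR$ is the branching ratio, $\epsilon$ the efficiency and $L_{int}$ the luminosity. The number of selected events that $Z'$ exchange alone would give is
\begin{equation}
N'=N'_L+N'_R,\qquad N'_h=N_0\left(kV_h'^2+\beta^2A_h'^2\right).
\label{Np}
\end{equation}

A decay acts on the spin through the matrix $1+\kappa\,\mathbf n\cdot\boldsymbol\sigma$. Here $\mathbf n$ is the analyzer direction in the parent rest frame, oriented so that $0\le\kappa\le1$. We take unit analyzing power for one decay and arbitrary $\kappa$ for the other. The event density, with respect to $dc\,d\Omega_1d\Omega_2/(4\pi)^2$, is
\begin{equation}
\nu_h=\tfrac38N_0\,\langle\Psi_h|(1+\mathbf n_1\cdot\boldsymbol\sigma)\otimes(1+\kappa\,\mathbf n_2\cdot\boldsymbol\sigma)|\Psi_h\rangle .
\label{nu}
\end{equation}
This describes the semileptonic $t'\bar t'$ channel. The charged lepton has unit power, and the $b$ jet of the hadronic decay has $\kappa=(m_{t'}^2-2M_W^2)/(m_{t'}^2+2M_W^2)=0.931$ \cite{JK}. When both fermions decay to a scalar and a massless chiral fermion, $\kappa=1$.

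We divide the luminosity equally between electron polarizations $\pm P$ and leave the positrons unpolarized. The two runs have densities $\frac12[(1\pm P)\nu_R+(1\mp P)\nu_L]$, so the total number of events does not depend on $P$.

\section{Forward-Backward Asymmetry}

For unpolarized beams, Eq.~(\ref{D}) gives
\begin{equation}
A_{FB}=\frac{3\beta}{2}\,\frac{V_LA_L+V_RA_R}{n_L+n_R}.
\end{equation}
Measuring $A_{FB}$ together with $\sigma$ does not guarantee sensitivity to a $Z'$. Write $v_F,a_F=(z_L^F\pm z_R^F)/2$. Both observables are unchanged at first order in $y$ if
\begin{align}
k\,v_F(z_L^eV_L+z_R^eV_R)+\beta^2a_F(z_L^eA_L-z_R^eA_R)&=0,\nonumber\\
v_F(z_L^eA_L+z_R^eA_R)+a_F(z_L^eV_L-z_R^eV_R)&=0.
\end{align}
A nonzero solution $(v_F,a_F)$ exists when
\begin{equation}
(z_L^e)^2(kV_L^2-\beta^2A_L^2)=(z_R^e)^2(kV_R^2-\beta^2A_R^2).
\end{equation}
For the $t'$ this happens at $z_R^e/z_L^e=\pm1.61$.

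The rate and the asymmetry correspond to two particular ways of weighting the events. A general weight $O$ has the squared significance $(\int O\,\delta\nu)^2/\int O^2\nu$, where $\delta\nu$ is the interference term and the integrals include the sum over runs. By the Cauchy--Schwarz inequality the best choice is $O=\delta\nu/\nu$ \cite{Optimal}. We now evaluate its significance.

\section{Analysis}

The optimal weight gives the Fisher information of the event sample,
\begin{equation}
\chi^2=\int\frac{(\delta\nu)^2}{\nu}.
\label{chi}
\end{equation}
At leading order, the statistic of Ref.~\cite{ACC} is the one obtained with $O=1$. Every measurement obeys $\chi^2\le4N'$, which is the form that the quantum limit \cite{BC} takes here. A related bound on interference terms appears in Ref.~\cite{Fichet}. The statements below are derived in the Appendix.

First, consider the decays alone. Let $\Psi$ be any normalized pure state of the two spins, and let $X$ be any small complex change orthogonal to it. The quantum Fisher information is $4\|X\|^2$. The information $I$ per event in the decay angles is given exactly by Eq.~(\ref{master}), and for $\kappa=1$ it satisfies
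\begin{equation}
\frac13\le\frac{I}{4\|X\|^2}\le\frac23 .
\label{third}
\end{equation}
Both limits are attained for maximally entangled states, and the ratio is $1/2$ for product states. This law does not depend on the production mechanism.

As a check, the CP phase in $H\to\tau^+\tau^-$ has quantum Fisher information 4 \cite{Ai} and realizes the lower limit. Its sensitivity per event is therefore $\sqrt{4/3}=1.155$, in agreement with the value 1.15 reported by Roug\'e \cite{Rouge}.

Second, consider the $Z'$ signal at $P=1$. Let $\Theta_h$ be the angle between the plane vectors $(\sqrt kV_h,\beta A_h)$ and $(\sqrt kV'_h,\beta A'_h)$. Our main result is
\begin{align}
\chi^2&=4\sum_{h=L,R}N'_h\left(1-w_h\sin^2\Theta_h\right),\label{main}\\
w_h&=\frac{3n_h}{8k}\int_{-1}^1dc\;[1-\zeta_h(c)]\,\frac{(1-c^2)[2-\beta^2(1+c^2)]}{D_h(c)}.\label{w}
\end{align}
The function $\zeta$ is the fraction of the spin information that the decays recover:
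\begin{equation}
\zeta=(1-f)\,[1-(1-\phi)\mu]+f\left[\phi+\frac\mu4(1+C-2\phi)\right].
\label{zeta}
\end{equation}
Here $\mu$ stands for $\mu(\sqrt{1-C^2})$, and
\begin{equation}
\mu(r)=\frac{r-(1-r^2)\,{\rm artanh}\,r}{r^3},\qquad
\phi=\frac{\kappa^2}2\mu(\kappa),\qquad
f=\frac{2(1-\beta^2)}{(1-C)[2-\beta^2(1+c^2)]}.
\label{defs}
\end{equation}
One has $\phi=1/2$ for $\kappa=1$ and $\phi=0.380$ in the $t'$ example. The numbers $w_L$ and $w_R$ do not depend on the $Z'$ model. If only the scattering angle is used, Eq.~(\ref{main}) holds with $\zeta=0$, and we then write $\ell_h$ for $w_h$.

At every angle and energy,
\begin{equation}
\tfrac78\phi\le\zeta\le\tfrac13(1+2\phi),\qquad\text{and}\qquad\zeta\ge\phi\quad\text{if }|V|\ge|A|.
\label{zb}
\end{equation}
Hence $\chi^2\ge\frac72\phi N'$ for all couplings. For $\kappa=1$ we obtain
\begin{equation}
B\,N'\le\chi^2\le4N',\qquad
B=\begin{cases}7/4&\text{for any }F,\\ 2&\text{if }|V_h|\ge|A_h|\text{ for both }h,\\ 3&\text{for vector-like }F.\end{cases}
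\label{floor}
\end{equation}
The constants 2, 3 and 4 are best possible. We do not claim this for $7/4$.

Since $\chi^2\propto y^2$, Eq.~(\ref{floor}) fixes the reach in $(M_{Z'}^2-s)^{1/2}$ within factors of 1.23, 1.19 and 1.08 in the three cases. The first two bounds hold point by point, so they survive cuts on $\theta$ when $N'$ is counted with the same cuts. For a relativistic vector-like fermion with $\kappa=1$ the last integral can also be done:
\begin{equation}
w_h=\frac{3\pi^2}{64}-\frac13\simeq0.129 .
\label{wvl}
\end{equation}

Equation (\ref{zb}) also lowers the quantum limit. For any decay channel and any $P$, every analysis of the final momenta obeys
\begin{equation}
\chi^2\le4\sum_hN'_h\left(1-\tfrac13\ell_h\sin^2\Theta_h\right).
\label{ceiling}
\end{equation}
The value $4N'$ is thus reached only if the $Z'$ merely rescales the amplitude for each $h$.

Third, a lower bound remains for partial polarization, even without the decays. If $|D_L-D_R|\le d\,(D_L+D_R)$ at all angles, then
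\begin{equation}
\chi^2\ge\frac{P^2(1-d^2)}{1-P^2d^2}\;4\sum_hN'_h\left(1-\ell_h\sin^2\Theta_h\right).
\label{partial}
\end{equation}
The $t'$ has $\ell_L=0.475$, $\ell_R=0.537$ and $d=0.569$. Vector-like fermions have $\ell_h\le1/2$. For $s\gg M_Z^2$, a charged weak singlet has $d=0.6$ and the charged member of a lepton doublet has $d=0.65$. In all three cases the CLIC polarization $P=0.8$ gives
\begin{equation}
N'\le\chi^2\le4N'\qquad\text{for every }Z'.
\label{clic}
\end{equation}
This includes the bosons that escape both $\sigma$ and $A_{FB}$.

The lower bounds hold for arbitrary $(V'_h,A'_h)$, so they also apply to the difference of two small $Z'$ amplitudes. By Eq.~(\ref{G}), the scalar product associated with Eq.~(\ref{Np}) factorizes. Let $\omega_e$ be the angle between the vectors $(z_L^e,z_R^e)$ of two models, and $\omega_F$ the angle between their vectors $(\sqrt k\,v_F,\beta a_F)$. For masses above $\sqrt s$, the $\chi^2$ between the models satisfies
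\begin{align}
\chi^2_{12}&\ge B\left(N'_1+N'_2-2\sqrt{N'_1N'_2}\cos\omega_e\cos\omega_F\right)\nonumber\\
&\ge B\,N'_1\left(1-[\max(0,\cos\omega_e\cos\omega_F)]^2\right).
\end{align}
The second line is the minimum over $N'_2$, and hence over the mass and coupling strength of the second boson. In Table~\ref{t1} the largest product of cosines is $1/\sqrt2$, for $Z'_\chi$ and $Z'_\eta$. Any two of the five models are therefore separated by $\chi^2_{12}\ge BN'_1/2$, where $B=1$ is available at $P=0.8$.

For a numerical comparison we take $L_{int}=600$ fb$^{-1}$ and $BR\,\epsilon\,L_{int}=18.68$ fb$^{-1}$, as implied by the $t'$ event numbers of Ref.~\cite{ACC}. Then $N_0=284$, and 352 events are expected without a $Z'$. Tables~\ref{t2} and \ref{t3} follow by evaluating the formulas, without simulation. The rows that use only the angle apply the known method. The rows with decays use Eqs.~(\ref{main}), (\ref{zb}) and (\ref{ceiling}).

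\begin{table}
\caption{The ratio $\chi^2/4N'$ for $t'$ production. The ranges come from Eq.~(\ref{zb}) with $\phi=0.380$. The last row gives the normalization.\label{t2}}
\small\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $Z'_S$ & $Z'_\psi$ & $Z'_\chi$ & $Z'_\eta$ & $Z'_{B-L}$\\
\hline
Total rate & 0.23 & 0.17 & 0.045 & 0.010 & 0.80\\
Angle, $P=0.8$ & 0.59 & 0.58 & 0.45 & 0.35 & 0.89\\
Angle, $P=1$ & 0.64 & 0.59 & 0.59 & 0.58 & 0.91\\
Angle and decays, $P=1$ & 0.78--0.85 & 0.74--0.83 & 0.75--0.83 & 0.74--0.83 & 0.94--0.96\\
Upper limit, Eq.~(\ref{ceiling}) & 0.88 & 0.86 & 0.86 & 0.86 & 0.97\\
\hline
$N'/y^2$ & 70.7 & 3.89 & 7.00 & 6.23 & 0.707\\
\hline
\end{tabular}
\end{table}

\begin{table}
\caption{The mass $M_{Z'}$ (TeV) at which $\chi^2=3.84$. The first row is our evaluation of the statistic of Ref.~\cite{ACC}, including the $y^2$ term of the cross section.\label{t3}}
\small\begin{tabular}{|l|c|c|c|c|c|}
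\hline
 & $Z'_S$ & $Z'_\psi$ & $Z'_\chi$ & $Z'_\eta$ & $Z'_{B-L}$\\
\hline
Total rate & 6.38 & 4.18 & 3.34 & 3.74 & 3.96\\
Angle, $P=0.8$ & 8.26 & 4.77 & 5.03 & 4.75 & 4.04\\
Angle and decays, $P=1$ & 8.78--8.96 & 4.96--5.05 & 5.48--5.58 & 5.36--5.46 & 4.06--4.07\\
Upper limit, Eq.~(\ref{ceiling}) & 9.02 & 5.08 & 5.62 & 5.50 & 4.07\\
\hline
\end{tabular}
\end{table}

The relative gain is largest for $Z'_\chi$ and $Z'_\eta$, whose contributions for the two electron chiralities partly cancel in the rate. With $P=0.8$ the angle alone already comes within 14\% of the largest mass that any analysis can reach. At the optimized limits the relative size of the $Z'$ amplitude, $(N'/352)^{1/2}$, is below 0.09, which supports the use of the leading order. For other luminosities $M_{Z'}^2-s$ scales as $L_{int}^{1/2}$.

Like the $\chi^2$ of Ref.~\cite{ACC}, Eq.~(\ref{chi}) contains no backgrounds or systematic errors. We have also assumed a fixed collision energy, reconstructed events and an efficiency independent of the angles. When $|V|\simeq|A|$ and $\beta\simeq1$, part of the information comes from sparsely populated regions, and large clean samples are needed to realize it. Our upper limits concern the $F\bar F$ channel only. A family universal $Z'$ can be probed further with light fermions.

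\section{Conclusions}

For a fully polarized electron beam, the optimal sensitivity of heavy fermion pair production to a $Z'$ is given by Eq.~(\ref{main}). It depends on the model only through the event numbers $N'_h$ and the angles $\Theta_h$. With unit analyzing power it lies between $\frac74N'$ and $4N'$, and it is at least $3N'$ for a vector-like family. With 80\% polarization it is still at least $N'$ for the $t'$ example, for charged vector-like singlets and for the charged lepton of a vector-like doublet. No such guarantee holds for the unpolarized rate and forward-backward asymmetry.

In the $t'$ example, full polarization and the decay angles raise the reach for $Z'_S$, $Z'_\chi$ and $Z'_\eta$ from 6.4, 3.3 and 3.7 TeV to about 8.8, 5.5 and 5.4 TeV. These values are within 3\% of the limit on all analyses of the same events. The law (\ref{third}) behind these results applies to any pair of spin-1/2 particles produced in a pure state.

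\section*{APPENDIX}

\emph{Production amplitude.} In the center of mass frame the electron current is purely spatial and carries one unit of angular momentum along the beam. Between two-component spinors, the spatial $F$ current is proportional to
\[
V(\boldsymbol\sigma_\perp+\boldsymbol\sigma_\parallel/\gamma)\pm i\beta A\,\hat{\mathbf p}_F\times\boldsymbol\sigma .
\]
It creates only the spin triplet. For $h=R$ the projections $+1,0,-1$ on $\hat{\mathbf p}_F$ have weights $V+\beta A$, $V/\gamma$ and $V-\beta A$. The case $h=L$ is the mirror image. Multiplying by the rotation functions $(1+c)/2$, $\sin\theta/\sqrt2$ and $(1-c)/2$ gives Eq.~(\ref{Psi}), up to normalization and the phases of the one-particle states.

\emph{Quantum limit.} For any measurement, the event density at a given outcome is a nonnegative Hermitian form in the production amplitudes. The Cauchy--Schwarz inequality gives $(\delta\nu)^2\le4\nu\nu'$, where $\nu'$ is the density for $Z'$ exchange alone. Dividing by $\nu$ and integrating gives $\chi^2\le4N'$.

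\emph{The function $\mu$.} Let $x$ be uniform on $[-1,1]$, let brackets denote averages, and let $r^2+C^2=1$. Then
\begin{equation}
\mu(r)=\left\langle\frac{1-x^2}{1+rx}\right\rangle=\left\langle\frac{1-x^2}{1-r^2x^2}\right\rangle=\sum_{j\ge0}\frac{2r^{2j}}{(2j+1)(2j+3)} .
\label{mu}
\end{equation}
Since $1-r^2x^2=(1-x^2)+C^2x^2$, we also have
\begin{equation}
1-\mu=C^2\left\langle\frac{x^2}{1-r^2x^2}\right\rangle=C^2\left\langle\frac{x^2}{1+rx}\right\rangle .
\label{mu2}
\end{equation}
We shall need
\begin{equation}
\tfrac23\le\mu\le1-\tfrac13C^2,\qquad \mu\,(1+|C|)\le\tfrac43,\qquad \mu|C|\le\tfrac23 .
\label{mub}
\end{equation}
The first pair follows from Eqs.~(\ref{mu}) and (\ref{mu2}). For the next bound, expand $\frac43(1+\sqrt{1-r^2})^{-1}$ in powers of $r^2$. This series starts at $2/3$, as does Eq.~(\ref{mu}). Its successive coefficients have the ratio $(2j+1)/(2j+4)$, which exceeds the ratio $(2j+1)/(2j+5)$ in Eq.~(\ref{mu}). The last bound then follows from $2|C|\le1+|C|$.

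\emph{Integration over the decay angles.} Let $\Psi$ have unit norm and let $\Psi'$ be an arbitrary complex perturbation. We have $1+\mathbf n_1\cdot\boldsymbol\sigma=2|\mathbf n_1\rangle\langle\mathbf n_1|$. The components $(t_0,t_1)$ of $\langle\mathbf n_1|$ satisfy
\[
|t_0|^2=\tfrac12(1+x),\qquad t_0^*t_1=\tfrac12\sqrt{1-x^2}\,e^{i\tau},
\]
with $x$ and $\tau$ uniform. The second spin is left in the state $u_j=\sum_it_i\Psi_{ij}$, with perturbation $u'_j=\sum_it_i\Psi'_{ij}$.

The angular density is $2|u|^2(1+\kappa\,\mathbf m\cdot\mathbf n_2)$, where $\mathbf m$ is the unit Bloch vector of $u$. To first order,
\[
\delta|u|^2=2\,{\rm Re}\,u^\dagger u',\qquad \mathbf m\cdot\delta\mathbf m=0,\qquad
|\delta\mathbf m|^2=4\,\frac{|u|^2|u'|^2-|u^\dagger u'|^2}{|u|^4}.
\]
In the Fisher information, the cross term between $\delta|u|^2$ and $\delta\mathbf m$ is linear in $\mathbf n_2$ and averages to zero. By Eq.~(\ref{mu}), the average of $\kappa^2(\delta\mathbf m\cdot\mathbf n_2)^2/(1+\kappa\,\mathbf m\cdot\mathbf n_2)$ over $\mathbf n_2$ is $\phi|\delta\mathbf m|^2$. Therefore
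\begin{equation}
I=8\left\langle\frac{({\rm Re}\,u^\dagger u')^2}{|u|^2}+\phi\left(|u'|^2-\frac{|u^\dagger u'|^2}{|u|^2}\right)\right\rangle_{x,\tau}.
\label{I1}
\end{equation}

Write $\Psi'=\lambda\Psi+X$ with ${\rm tr}\,\Psi^\dagger X=0$. The part $\lambda\Psi$ drops out of the term proportional to $\phi$. It contributes $4({\rm Re}\,\lambda)^2$ to the first term, and its cross term with $X$ is proportional to ${\rm Re\,tr}\,\Psi^\dagger X=0$. It remains to treat $\Psi'=X$.

The angular measure is invariant under separate rotations of the two spins, so we may take
\[
\Psi=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
X=\begin{pmatrix}b\xi&X_{01}\\X_{10}&-a\xi\end{pmatrix},
\]
with $a$ and $b$ real, $C=2ab$ and $r=a^2-b^2$. Then $2\langle|u'|^2\rangle=\|X\|^2$, $|u|^2=(1+rx)/2$, and
\[
u^\dagger u'=ab\,\xi x+\tfrac12\sqrt{1-x^2}\left(aX_{10}e^{i\tau}+bX_{01}e^{-i\tau}\right).
\]
Averaging over $\tau$, and then over $x$ with Eqs.~(\ref{mu}) and (\ref{mu2}), gives
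\begin{align*}
R&\equiv2\left\langle\frac{({\rm Re}\,u^\dagger u')^2}{|u|^2}\right\rangle=(1-\mu)({\rm Re}\,\xi)^2+\frac\mu2\,|aX_{10}+bX_{01}^*|^2,\\
J&\equiv2\left\langle\frac{({\rm Im}\,u^\dagger u')^2}{|u|^2}\right\rangle=(1-\mu)({\rm Im}\,\xi)^2+\frac\mu2\,|aX_{10}-bX_{01}^*|^2 .
\end{align*}
Equation (\ref{I1}) thus becomes
\begin{equation}
I=4({\rm Re}\,\lambda)^2+4\left[\phi\|X\|^2+(1-\phi)R-\phi J\right].
\label{master}
\end{equation}

For $\kappa=1$ and $\lambda=0$ this reads
\begin{equation}
I=2\left[\|X\|^2+(1-\mu)\,{\rm Re}(\xi^2)+\mu C\,{\rm Re}(X_{01}X_{10})\right].
\end{equation}
By Eq.~(\ref{mub}), the last two terms in the bracket together have modulus at most
\[
\tfrac13\left(|\xi|^2+|X_{01}|^2+|X_{10}|^2\right)=\tfrac13\|X\|^2 .
\]
This proves Eq.~(\ref{third}). For $|C|=1$ and diagonal $X$, real $\xi$ gives the upper limit and imaginary $\xi$ the lower one. The latter is a change of relative phase, as in $H\to\tau^+\tau^-$. For $C=0$ we have $\mu=1$ and $I=2\|X\|^2$.

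\emph{The $Z'$ amplitude.} We return to the normalization of Eq.~(\ref{Psi}), which can be written as $\Psi=(q+p\,\sigma_z+m\,\sigma_x)/\sqrt2$ with
\[
(q,p,m)=V\,(1,\ c,\ \sin\theta/\gamma)+\beta A\,(c,\ 1,\ 0).
\]
Here $q^2+p^2+m^2=D$ and $p^2+m^2=D(1-C)/2$. Let $(q',p',m')$ describe $\Psi'$, and put $\Delta=VA'-AV'$. The Gram determinant of the two vectors gives
\begin{equation}
\|X\|^2=\frac{\beta^2\Delta^2(1-c^2)[2-\beta^2(1+c^2)]}{D}.
\label{X}
\end{equation}

A common real rotation of the two spins diagonalizes $\Psi$ and keeps $X$ real and symmetric. In that basis the off-diagonal part of $X$ has squared norm
\[
2X_{01}^2=\frac{(pm'-mp')^2}{p^2+m^2}=\frac{2\beta^2(1-\beta^2)(1-c^2)\Delta^2}{D(1-C)}=f\|X\|^2 ,
\]
so that $\xi^2=(1-f)\|X\|^2$. Using $(a\pm b)^2=1\pm C$ in Eq.~(\ref{master}), we find
\begin{equation}
I=4\left[\|\Psi'\|^2-(1-\zeta)\|X\|^2\right]\ge4\zeta\|\Psi'\|^2,
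\label{point}
\end{equation}
with $\zeta$ as in Eq.~(\ref{zeta}). Multiply by $\frac38N_0$, integrate over $c$, and use
\[
\sin^2\Theta=\frac{k\beta^2\Delta^2}{n\,(kV'^2+\beta^2A'^2)} .
\]
This gives Eqs.~(\ref{main}) and (\ref{w}). Without the decay angles the information is $(\delta D)^2/D=4(\|\Psi'\|^2-\|X\|^2)$, which is the case $\zeta=0$.

\emph{Bounds on $\zeta$.} The function $\zeta$ is linear in $\phi$, and $0\le\phi\le\frac12$. It suffices to check Eq.~(\ref{zb}) at the two ends, where
\[
\zeta|_{\phi=0}=(1-f)(1-\mu)+\frac{f\mu(1+C)}4,\qquad
\zeta|_{\phi=1/2}=\frac12+\frac{(1-f)(1-\mu)}2+\frac{f\mu C}4 .
\]
We have $0\le f\le1$, because $f$ is a fraction of $\|X\|^2$. By Eq.~(\ref{mub}), the first expression lies in $[0,\frac13]$ and the second is at most $\frac23$. If $|V|\ge|A|$, then $C\ge0$ and the second is at least $\frac12$.

If $C<0$, the second expression decreases with $f$, and Eq.~(\ref{defs}) gives $f\le1/(1+|C|)$. Using $3\mu-2\le1-C^2$, we obtain
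\[
\zeta|_{\phi=1/2}\ge\frac12-\frac{|C|(3\mu-2)}{4(1+|C|)}\ge\frac12-\frac{|C|(1-|C|)}4\ge\frac7{16}.
\]
This proves Eq.~(\ref{zb}) and, with Eq.~(\ref{point}), the first two cases of Eq.~(\ref{floor}). The value $2N'$ is approached for $V=A$, $V'=-A'$ and $\beta\to1$, where $C=0$ and $\Psi'$ becomes orthogonal to $\Psi$. The value $4N'$ is attained for $\Delta=0$.

\emph{Vector-like fermions.} For $A=0$, Eq.~(\ref{w}) with $\zeta=0$ reduces to
\[
\ell=1-\frac32\int_{-1}^1\frac{c^2\,dc}{2-\beta^2(1-c^2)}\le\frac12 .
\]
For $\kappa=1$ we have $\zeta\ge\frac12$, so $w\le\frac14$ and $\chi^2\ge3N'$. Equality is approached for $V'=0$ and $\beta\to0$.

For $\beta\to1$ we have $f\to0$ at $c\ne0$, $1-\zeta=\mu/2$ and $r=2|c|/(1+c^2)$. Since ${\rm artanh}\,r=2\,{\rm artanh}\,|c|$,
\[
w=\frac3{32}\int_0^1\left[\frac{(1-c^2)^2(1+c^2)}{c^2}-\frac{(1-c^2)^4}{c^3}\,{\rm artanh}\,c\right]dc=\frac3{32}\left(\frac{\pi^2}2-\frac{32}9\right),
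\]
which is Eq.~(\ref{wvl}). We used $\int_0^1({\rm artanh}\,c-c)\,c^{-3}dc=\frac12$, and $\int_0^1c^j\,{\rm artanh}\,c\,dc=\frac{\pi^2}8,\frac12,\frac13,\frac{23}{90}$ for $j=-1,1,3,5$.

\emph{Other decays and partial polarization.} By rotational invariance, any decay configuration has a spin matrix proportional to $1+\kappa\,\mathbf n\cdot\boldsymbol\sigma$, where the prefactor and $\kappa\le1$ depend only on rotational invariants. Such a decay can be generated from a perfect analyzer. One draws the invariants and the orientation about $\mathbf n$ independently of the spin, and reverses $\mathbf n$ with probability $(1-\kappa)/2$.

Likewise, the runs at $\pm P$ are obtained from those at $\pm1$ by changing the run label of each event with probability $(1-P)/2$. Neither operation depends on the $Z'$, so neither can increase the Fisher information. The case $P=\kappa=1$ is therefore the best one, and $\zeta\le\frac23$ gives Eq.~(\ref{ceiling}).

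For Eq.~(\ref{partial}), discard the decay angles and put $S=D_L+D_R$ and $T=(D_L-D_R)/S$. The two runs give
\begin{equation}
\chi^2=\frac38N_0\int_{-1}^1dc\left[\frac{(\delta S)^2}S+\frac{P^2S\,(\delta T)^2}{1-P^2T^2}\right].
\end{equation}
The first term does not depend on $P$. The second equals its value at $P=1$ times $P^2(1-T^2)/(1-P^2T^2)$. This factor is at most one and decreases with $T^2$, so $|T|\le d$ implies Eq.~(\ref{partial}).

\emph{Numerical values.} In the $t'$ example $\beta^2=0.84$, $\sigma_0=15.21$ fb, and
\[
D_L=0.8853+1.1270c+0.6743c^2,\qquad D_R=0.4293+0.6458c+0.3354c^2 .
\]
On $[-1,1]$ these satisfy $D_R\le D_L\le3.64\,D_R$, which gives $d=0.569$.

The angular integrals in the tables are combinations of $K_j=\int_{-1}^1c^j\,dc/(d_0+d_1c+d_2c^2)$. The denominator is $D_h$ for $P=1$ and $0.9D_h+0.1D_{\bar h}$ for $P=0.8$. With $\varrho=(4d_0d_2-d_1^2)^{1/2}$,
\begin{gather*}
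K_0=\frac2\varrho\arctan\frac{\varrho}{d_0-d_2},\qquad
K_1=\frac1{2d_2}\left[\ln\frac{d_0+d_1+d_2}{d_0-d_1+d_2}-d_1K_0\right],\\
d_2K_{j+2}=\int_{-1}^1c^j\,dc-d_1K_{j+1}-d_0K_j .
\end{gather*}
For example, $(K_0,K_2,K_4)=(2.599,0.921,0.557)$ for $D_L$ and $(6.719,2.718,1.729)$ for $D_R$. Then $\ell_h=(3n_h/8k)(1.16K_0-2K_2+0.84K_4)$ gives the values quoted in the text.

\end{document}
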